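\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\operatorname{map}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Umkehr Functors and Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Cohen and Klein that umkehr functors over a space $X$ are classified by fibered spectra over $X$. We write down the representing spectrum and the comparison map by explicit formulas, and we find the fibers of this spectrum by coning off singular simplices. The argument needs no quasifibrations, no homotopy limits over categories of simplices, and no straightening theorem. It also gives uniqueness, and the representability theorem for functors on all spaces over $X$.
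\end{abstract}
\maketitle

\section{Introduction}

Wrong way maps in the homology of manifolds go back to Hopf \cite{Hopf}. Cohen and Klein \cite{CK} placed them in a common framework, which also covers the Pontryagin-Thom collapse and the umkehr maps of string topology. They consider contravariant functors $u$ from compact manifolds over a space $X$ to spectra, subject to three axioms. Their main theorem says that such a functor is cohomology with coefficients in a fibered spectrum over $X$, and that the fibered spectrum is unique up to weak equivalence.

The difficulty is to assemble the spectra $u(x)$, for $x\in X$, into a fibration when $u$ has no continuity properties. The proof in \cite{CK} first compares $u$ with a homotopy limit over singular simplices, by a dual of the assembly map of Weiss and Williams \cite{WW}. It then uses the fact that the corresponding homotopy colimit is a quasifibration, which is the lemma behind Quillen's Theorem~B \cite{Quillen}, and a theorem of Dwyer \cite[prop.\ 3.12]{Dwyer} that identifies the homotopy limit with a space of sections. Coassembly has been developed further in \cite{Malkiewich}, \cite{RS} and \cite{MM}. In the last of these, the passage to fibered spectra uses a Quillen equivalence of Lind and Malkiewich \cite{LM} and a variant of Theorem~B. The theorem can also be deduced from straightening and the universal property of presheaves \cite{Lurie}, together with the comparison of models in \cite[app.\ B]{ABG}. There the difficulty is absorbed by the general theory.

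How much of this is needed? Our purpose is to show that a cone construction replaces all of it. The representing spectrum is built from pairs consisting of a singular simplex $\sigma$ of $X$ and a singular simplex of $u(\sigma)$. There is a tautological map from $u$ to its sections. To compute the homotopy fiber over $x$, we pull back to the simplicial space of paths ending at $x$. A simplex of that space is a cone $\tau$ with vertex $x$, and the weak equivalences
$$
u(\text{base of }\tau)\longleftarrow u(\tau)\longrightarrow u(x)
$$
trivialize the pullback. This is Lemma \ref{cone}. The rest is an induction on cells.

Several ingredients are borrowed. Our total space is a variant of the homotopy colimit in \cite{CK}, and our comparison map is a form of their coassembly map. The induction on cells is standard; see \cite{CK}, \cite{Chorny} and \cite[\S2]{Malkiewich}. The path space is the d\'ecalage of Illusie \cite{Illusie}. Pulling back to a path fibration is also the first step in the proof of Quillen's lemma in \cite[IV.5.7]{GJ}, which continues with an induction over horn fillings. What we add is the use of cones to trivialize the pullback outright, and the direct proof that results.

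\section{Preliminaries}

Our conventions follow \cite{CK}. Spaces are compactly generated and weak Hausdorff, $\ct_X$ is the category of spaces over $X$, and $\hom_X$ denotes the space of maps over $X$. The category $\cs$ of spectra consists of sequences of based spaces $E_j$ with structure maps $E_j\wedge S^1\to E_{j+1}$. There is a natural weak equivalence $E\to E^{\mathrm f}$ to an $\Omega$-spectrum, and a weak equivalence of $\Omega$-spectra is a levelwise weak equivalence. Two functors are \emph{equivalent} if a chain of natural weak equivalences connects them.

We write $SY$ for the singular complex of $Y$, and assume the basic properties of $S$ and of geometric realization. We will use three textbook facts.
\begin{itemize}
\item[(A)] A map of bisimplicial sets that is a weak equivalence for each fixed value of the first index induces a weak equivalence of diagonals \cite[IV.1]{GJ}.
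\item[(B)] Weak equivalences of simplicial sets are preserved by pullback along Kan fibrations. Weak equivalences of spaces are preserved by pushout along inclusions of CW complexes \cite[\S13.1]{Hirschhorn}.
\item[(C)] For CW complexes $Z$ over $X$ and Serre fibrations $W\to X$, the functor $\hom_X(Z,W)$ preserves weak equivalences in each variable \cite[\S9.3]{Hirschhorn}.
\end{itemize}

\subsection*{Fibered spectra}
A \emph{fibered spectrum} $\ce$ over $X$ is a sequence of spaces $\ce_j$ over $X$, each with a section, together with section-preserving maps $\Sigma_X\ce_j\to\ce_{j+1}$ over $X$, where $\Sigma_X$ is reduced fiberwise suspension. Such a structure map is the same as a map $\ce_j\times S^1\to\ce_{j+1}$ over $X$ that sends $X\times S^1\cup\ce_j\times *$ into the section.

We call $\ce$ \emph{fibrant} if each $\ce_j\to X$ is a Serre fibration and each fiber $\ce_x$ is an $\Omega$-spectrum. (The fibration condition is tacit in \cite{CK}.) Weak equivalences of fibrant objects are the levelwise ones, and they are detected on fibers. Both weak equivalence and cohomology are defined in general by fibrant replacement, so it suffices to treat fibrant objects.

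Every fibered spectrum has a natural levelwise weak equivalence $\ce\to R\ce$ such that each $(R\ce)_j\to X$ is a Serre fibration. To obtain it, functorially factor $\ce_0\to X$, and then inductively
$$
\ce_{j+1}\cup_{\Sigma_X\ce_j}\Sigma_X(R\ce)_j\to X,
$$
as an acyclic cofibration followed by a Serre fibration. Each $\ce_j\to(R\ce)_j$ is an acyclic cofibration because $\Sigma_X$ preserves these: its right adjoint $\Omega_X$ preserves Serre fibrations.

\subsection*{Cohomology}
For $\ce$ fibrant and $Y\in\ct_X$, the spectrum $H^\bullet(Y;\ce)$ has $j$-th space $\hom_X(|SY|,\ce_j)$. Its value at a point $x\colon *\to X$ is the fiber $\ce_x$.

\begin{lem}\label{coh}
The functor $H^\bullet(-;\ce)$ takes values in $\Omega$-spectra and preserves weak equivalences. It sends $\emptyset$ to a point, coproducts to products, and homotopy cocartesian squares to homotopy cartesian squares.
\end{lem}

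\begin{proof}
The first assertion follows from (C) applied to $\ce_j\to\Omega_X\ce_{j+1}$, and the second from (C) in the other variable. The functor $|S-|$ preserves $\emptyset$ and coproducts. Suppose that $Y$ is a homotopy pushout of $Y_1\leftarrow Y_0\to Y_2$. The double mapping cylinder of $|SY_1|\leftarrow|SY_0|\to|SY_2|$ is a CW complex with a weak equivalence to $|SY|$. The functor $\hom_X(-,\ce_j)$ turns this cylinder into the standard homotopy pullback, so (C) completes the proof.
\end{proof}

\section{What determines an umkehr functor?}

Let $\cm_X\subset\ct_X$ be the full subcategory of compact smooth manifolds, possibly with boundary. Morphisms are only required to be continuous, so we may regard each singular simplex $\sigma\colon\Delta^p\to X$ as an object of $\cm_X$.

\begin{defn}
A contravariant functor $u\colon\cm_X\to\cs$ is an \emph{umkehr functor} if it satisfies the following.
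\begin{itemize}
\item {\bf Axiom 1} (Vacuum). $u(\emptyset)$ is weakly contractible.
\item {\bf Axiom 2} (Homotopy Invariance). $u$ preserves weak equivalences.
\item {\bf Axiom 3} (Locality). $u$ sends each square of $\cm_X$ that is homotopy cocartesian as a square of spaces to a homotopy cartesian square.
\end{itemize}
\end{defn}

In \cite{CK} locality is imposed on an extension of $u$ to $\ct_X$. That condition implies ours by restriction, and the converse is discussed in the appendix. Here is the main theorem \cite[thm.\ 4.8]{CK}.

\begin{thm}[Cohen-Klein]\label{main}
For every fibered spectrum $\ce$ over $X$, the functor $H^\bullet(-;\ce)$ is an umkehr functor. Every umkehr functor is equivalent to one of this form, with $\ce$ unique up to weak equivalence.
\end{thm}

The first sentence is contained in Lemma \ref{coh}. For the second we need two lemmas. One says that equivalences are detected on points, and the other computes fibers.

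\begin{lem}\label{points}
A natural transformation of umkehr functors that is a weak equivalence at every point $x\colon *\to X$ is a weak equivalence.
\end{lem}

\begin{proof}
Call an object \emph{good} if the transformation is a weak equivalence there. By Axioms 1 and 2, the empty manifold and all disks over $X$ are good. By Axiom 3, the last corner of a homotopy cocartesian square is good if the other three are. Hence all spheres over $X$ are good, by induction using $S^k=D^k\cup_{S^{k-1}}D^k$.

By Morse theory \cite[\S\S2--3]{Milnor}, any $P\in\cm_X$ has a filtration $\emptyset=P_0\subset\dots\subset P_m=P$ by compact submanifolds in which $P_i$ deformation retracts to $P_{i-1}$ with one cell attached. Thus $P_i$ is a homotopy pushout of $D^k\leftarrow S^{k-1}\to P_{i-1}$ for some $k$, and $P$ is good by induction.
\end{proof}

\subsection*{Cones}
A \emph{coefficient system} $F$ on a simplicial set $A$ assigns a space $F(a)$ to each simplex $a$, and a map $\theta^*\colon F(a)\to F(a\theta)$ to each simplicial operator $\theta$, functorially. Let $A\ltimes F$ be the simplicial set whose $p$-simplices are the pairs
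$$
(a,\phi),\qquad a\in A_p,\quad \phi\colon\Delta^p\to F(a),
$$
with $(a,\phi)\theta=(a\theta,\theta^*\circ\phi\circ\theta)$. It is the diagonal of the bisimplicial set $(p,q)\mapsto\coprod_{a\in A_p}S_qF(a)$. So, by (A), an objectwise weak equivalence $F\to F'$ induces a weak equivalence $A\ltimes F\to A\ltimes F'$.

Now let $F$ be a contravariant functor from $\cm_X$ to spaces that preserves weak equivalences. It restricts to a coefficient system on $SX$, and we put $E=SX\ltimes F$. For $x\in X$ define
$$
i\colon SF(x)\to E,\qquad i(\phi)=(x_p,\,F(\Delta^p\to *)\circ\phi),
$$
where $\phi$ is a $p$-simplex and $x_p$ is the constant $p$-simplex at $x$.

\begin{lem}\label{cone}
Let $W\to X$ be a Serre fibration and $e\colon E\to SW$ a weak equivalence over $SX$. Then $e\circ i\colon SF(x)\to S(W_x)$ is a weak equivalence.
\end{lem}

\begin{proof}
View $\Delta^{p+1}$ as the cone on $\Delta^p$, with the last vertex as cone point. Let $C$ be the simplicial set whose $p$-simplices are the maps $\tau\colon\Delta^{p+1}\to X$ sending the cone point to $x$; a simplicial operator acts through its cone. Let $b\colon C\to SX$ be restriction to the base.

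A lifting problem for $b$ against the horn $\Lambda^p_k$ is a horn $\Lambda^{p+1}_k$ in $SX$. For $p\ge1$, a map from the boundary of the $p$-simplex to $C$ is a horn $\Lambda^{p+1}_{p+1}$ in $SX$. All these horns can be filled, and $C$ is nonempty. So $b$ is a Kan fibration and $C$ is contractible.

Let $G$ be the coefficient system on $C$ with $G(\tau)=F(\tau)$. The inclusions of the cone point and of the base give weak equivalences of coefficient systems
$$
F(x)\longleftarrow G(\tau)\longrightarrow F(b\tau).
$$
These induce weak equivalences $\alpha$ and $\beta$ in the commutative diagram
$$
\xymatrix@C=1.6pc{
& SF(x)\ar[dl]\ar[d]\ar[rr]^{e\circ i} && S(W_x)\ar[d]\\
C\times SF(x) & C\ltimes G\ar[l]^-{\alpha}\ar[r]_-{\beta}
& C\times_{SX}E\ar[r]_-{\id\times e} & C\times_{SX}SW .
}
$$
The downward maps use the constant simplices $x_{p+1}\in C_p$; the middle one sends $\phi$ to $(x_{p+1},F(\Delta^{p+1}\to *)\circ\phi)$.

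Since $C$ is contractible, the slanted map is a weak equivalence, and hence so is the middle one. The map $\id\times e$ is the pullback of $e$ along the Kan fibration $C\times_{SX}SW\to SW$. The right vertical map is the pullback of the vertex $x_1\colon *\to C$ along the Kan fibration $C\times_{SX}SW\to C$. Both are weak equivalences by (B). Therefore $e\circ i$ is one as well.
\end{proof}

\subsection*{The representing spectrum}
Let $u$ satisfy Axiom 2 and take values in $\Omega$-spectra. Then each functor $u_j=u(-)_j$ preserves weak equivalences. Set
$$
E_j=SX\ltimes u_j .
$$
The basepoints give a section $SX\to E_j$.

Let $T=\Delta[1]/\partial\Delta[1]$ be the simplicial circle, so that $|T|=S^1$. Given $\phi\colon\Delta^p\to u_j(P)$ and $t\in T_p$, let $\phi\cdot t$ be the composite
$$
\Delta^p\xrightarrow{(\phi,|t|)}u_j(P)\wedge S^1\longrightarrow u_{j+1}(P).
$$
This operation makes the spaces $|Su_j(P)|$ into a spectrum $\bar u(P)$, and the counit $\bar u\to u$ is a natural levelwise weak equivalence. It also gives maps
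$$
E_j\times T\to E_{j+1},\qquad ((\sigma,\phi),t)\mapsto(\sigma,\phi\cdot t),
$$
over $SX$, which send $SX\times T\cup E_j\times *$ into the section. Hence the pushouts
$$
\cd_j=X\cup_{|SX|}|E_j|
$$
form a fibered spectrum $\cd$ over $X$. We define $Lu=R\cd$.

The composite $|E_j|\to\cd_j\to(Lu)_j$ is a weak equivalence by (B). Its adjoint
$$
e\colon E_j\to S(Lu)_j
$$
is therefore a weak equivalence over $SX$. Together with (A), this also shows that $L$ takes natural weak equivalences to levelwise weak equivalences.

For an object $g\colon P\to X$, a singular simplex $\sigma$ of $P$ is a morphism from $g\sigma$ to $g$. So there is a map over $SX$
\begin{equation}\label{pair}
SP\times Su_j(P)\to E_j,\qquad(\sigma,\phi)\mapsto(g\sigma,\,u_j(\sigma)\circ\phi).
\end{equation}
It sends $SP\times *$ into the section, and it commutes with $\phi\mapsto\phi\cdot t$ because $u(\sigma)$ is a map of spectra. Realizing, composing with $|E_j|\to(Lu)_j$ and taking the adjoint, we get a map of spectra
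$$
c\colon\bar u(P)\to H^\bullet(P;Lu).
$$
It is natural in $P$, since $u(h\sigma)=u(\sigma)u(h)$ for any morphism $h$.

When $P$ is a point $x$, the map \eqref{pair} is $i$. By Lemma \ref{cone},
\begin{equation}\label{fiber}
c\colon\bar u(x)\to(Lu)_x\quad\text{is a levelwise weak equivalence.}
\end{equation}
In particular $(Lu)_x$ is an $\Omega$-spectrum. So $Lu$ is fibrant, and the target of $c$ is indeed its cohomology.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $u$ be an umkehr functor. Replacing it by $u^{\mathrm f}$, we may assume that it takes values in $\Omega$-spectra. Consider
$$
u\xleftarrow{\ \sim\ }\bar u\xrightarrow{\ c\ }H^\bullet(-;Lu).
$$
All three are umkehr functors, and $c$ is a weak equivalence on points by \eqref{fiber}. By Lemma \ref{points}, $c$ is a weak equivalence.

\emph{Uniqueness.} Let $\cf$ be fibrant, and apply the construction to $v=H^\bullet(-;\cf)$. In a $p$-simplex $(\sigma,\phi)$ of $E_j$, each $\phi(s)$ is a map $|S\Delta^p|\to\cf_j$ over $X$. Evaluation defines
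$$
E_j\to S\cf_j,\qquad(\sigma,\phi)\mapsto\bigl(s\mapsto\phi(s)[\id,s]\bigr),
$$
where $[\id,s]\in|S\Delta^p|$ is the point $s$ of the identity simplex. This map is simplicial because $[\theta,s]=[\id,\theta s]$. It lies over $SX$ and respects sections and structure maps. Its adjoint thus gives a morphism $\cd\to\cf$, and hence morphisms
$$
Lv=R\cd\longrightarrow R\cf\xleftarrow{\ \sim\ }\cf .
$$
For each $x$, the composite $\bar v(x)\xrightarrow{c}(Lv)_x\to(R\cf)_x$ is equal to the levelwise weak equivalence $\bar v(x)\to v(x)=\cf_x\to(R\cf)_x$. By \eqref{fiber}, $Lv\to R\cf$ is a weak equivalence on fibers, so $Lv\simeq\cf$.

If $u$ is equivalent to $v$, it follows that $L(u^{\mathrm f})\simeq L(v^{\mathrm f})\simeq Lv\simeq\cf$. So $u$ determines $\cf$ up to weak equivalence.
\end{proof}

\begin{rems}
(1). If $X$ is a point, \eqref{fiber} gives $Lu\simeq u(*)$, and (C) gives $H^\bullet(P;Lu)\simeq\map(P,Lu)$. This is the classification of umkehr functors by their value at a point \cite[thm.\ 3.1]{CK}.

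(2). The comparisons above are natural in $u$ and in $\cf$. So $H^\bullet$ and $u\mapsto L(u^{\mathrm f})$ are inverse equivalences of homotopy categories.

(3). The theorem also holds for topological manifolds. A compact one has the homotopy type of a finite complex \cite{KS}, and hence of a compact smooth manifold. Lemma \ref{points} then extends by Axiom 2.
\end{rems}

\section{A generalization}

The same formulas apply to functors on all spaces over $X$. Call a contravariant functor $f\colon\ct_X\to\cs$ \emph{cohomological} if it satisfies Axioms 1--3 with $\ct_X$ in place of $\cm_X$, and sends coproducts to homotopy products. The following is the representability theorem \cite[thm.\ 5.4]{CK}.

\begin{thm}\label{rep}
A cohomological functor $f$ is equivalent to $H^\bullet(-;\ce)$ for a fibered spectrum $\ce$ that is unique up to weak equivalence.
\end{thm}

\begin{proof}
Uniqueness follows by restriction to $\cm_X$. For existence, assume that $f$ takes values in $\Omega$-spectra, and let $\ce=L(f|_{\cm_X})$. Formula \eqref{pair} defines $c\colon\bar f(Y)\to H^\bullet(Y;\ce)$ for every $Y\in\ct_X$. Its source and target are cohomological. Call $Y$ good if $c$ is a weak equivalence there.

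Disks and spheres are good by the previous section, and good objects are closed under coproducts and homotopy pushouts. By induction, the skeleta $Y^n$ of a CW complex $Y$ over $X$ are good. Now $Y$ is weakly equivalent to the telescope of its skeleta, which is the double mapping cylinder of
$$
\coprod_{n\text{ even}}Y^n\longleftarrow\coprod_{n}Y^n\longrightarrow\coprod_{n\text{ odd}}Y^n .
$$
Here each map sends $Y^n$ into whichever of $Y^n$ and $Y^{n+1}$ occurs in its target. So CW complexes are good. An arbitrary $Y$ is good because $|SY|$ is.
\end{proof}

\section{Appendix: Locality}

This section reconciles our axioms with the formulations in \cite{CK}. It is not used in the proofs above.

In \cite{CK}, locality asks that a homotopy Kan extension $u^\#$ of $u$ to $\ct_X$ be excisive. However the extension is formed, it restricts to $u$ up to equivalence, so this condition implies Axiom 3. For the converse one must fix a model. The formula displayed in \cite[\S3]{CK} is indexed by weak equivalences from compact manifolds to $Y$, and there are none unless $Y$ is weakly equivalent to a finite complex. We use instead the usual extension of a contravariant functor,
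$$
u^\#(Y)=\holim_{P\to Y}u(P)^{\mathrm f},
$$
indexed by all maps to $Y$ from a small skeleton of the category of compact manifolds \cite[ch.\ XI]{BK}.

\begin{prop}\label{kan}
For $\ce$ fibrant and $Y\in\ct_X$, the map
$$
H^\bullet(Y;\ce)\to\holim_{P\to Y}H^\bullet(P;\ce)
$$
is a weak equivalence. The same is true if $P$ ranges over finite complexes.
\end{prop}

\begin{proof}
The $j$-th space of the target is $\hom_X(|\hocolim SP|,\ce_j)$. By (C), it suffices to show that $\hocolim SP\to SY$ is a weak equivalence. This is the diagonal of a map of bisimplicial sets. In degree $p$, that map goes from the nerve of the category of diagrams $\Delta^p\to P\to Y$ to the discrete set $S_pY$. The preimage of $\sigma$ is contractible, because the corresponding category has the initial object $\Delta^p=\Delta^p\xrightarrow{\sigma}Y$. Now apply (A).
\end{proof}

If $u$ satisfies Axioms 1--3, then Theorem \ref{main} and Proposition \ref{kan} show that $u^\#$ is equivalent to $H^\bullet(-;L(u^{\mathrm f}))$ on all of $\ct_X$. This functor is excisive by Lemma \ref{coh}. So the two forms of locality agree.

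\begin{rem}
In \cite[rem.\ 5.2]{CK} the coproduct condition is replaced by the requirement that $f(Y)$ be the homotopy limit of the values of $f$ on finite complexes over $Y$. Theorem \ref{rep} holds in that form too. Induction on cells shows that $c$ is a weak equivalence on finite complexes, and Proposition \ref{kan} then gives the result for every $Y$.
\end{rem}

\end{document}
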